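# The price of outliers in Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary inspects $n$ consecutive values of a stationary Gaussian process and replaces a fraction $\varepsilon$ of them. We determine, up to constant factors, how well the whole dependence structure can then be estimated. For $s$-smooth spectra, with short or long memory, the minimax rate is $n^{-s/(2s+1)}+\varepsilon$. For autoregressions of order $p$ it is $\sqrt{p/n}+\varepsilon$. Lag-by-lag estimators, including that of Ma and Genton, cannot attain this dependence on $\varepsilon$. The main tool is a reverse transportation inequality for Ornstein's $\bar d$-distance between Gaussian processes. We also find the minimax rate for covariance matrices under cellwise contamination and, up to a logarithmic factor, the rate for the memory parameter.

## 1. Introduction

Lévy-Leduc, Boistard, Moulines, Taqqu and Reisen [LBMTR] proved limit theorems, under short and long memory, for the robust autocovariance estimator of Ma and Genton [MG]. Those theorems concern one lag at a time, and data without outliers. We answer the question that motivates them: how accurately can the whole dependence structure be estimated when outliers are present?

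### Setting

Integrals over $[-\pi,\pi]$ use normalized Lebesgue measure. A spectral density $f$ has autocovariances $\gamma_f(h)=\int fe^{ih\lambda}$ and Toeplitz matrices $T_n(f)$. Put $P_f=N(0,T_n(f))$ and $\omega(\lambda)=|1-e^{i\lambda}|$. Fix $L\ge1$ and $d_*\in[0,1/2)$, and let
$$\mathcal G=\{\omega^{-2d}e^{v}:\ 0\le d\le d_*,\ v\text{ even},\ \|v\|_\infty\le L\}.$$
Short memory is $d=0$ and long memory is $d>0$. Let $\mathcal H_s\subset\mathcal G$ be defined by the periodic Hölder bound $\|v\|_{C^s}\le L$. Let $\mathcal A_p$ consist of the AR($p$) spectral densities with $|\log f|\le L$. Our loss is
$$D(f,g)=\|\log f-\log g\|_2 .$$
In short memory, $D$ is equivalent to the $\ell^2$ distance between the entire autocovariance sequences.

Let $\rho(x,y)=n^{-1}\#\{t:x_t\ne y_t\}$. An *$\varepsilon$-contamination* of $X\sim P_f$ is any random vector $Y$ with $\rho(X,Y)\le\varepsilon$. The positions and values of the outliers may depend on all of $X$.

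Fix $\alpha\in(0,1/4]$. The *minimax error* $\mathcal R$ of a class is the infimum of those $r$ for which some estimator has loss at most $r$ with probability at least $1-\alpha$, for every member of the class and every $\varepsilon$-contamination. Constants $c,C$, and those in $\asymp$, may depend on fixed parameters such as $L,d_*,s,\alpha$. They never depend on the sample size, $p$ or $\varepsilon$.

### Previous results

The classical theory gives influence functionals [MY], qualitative robustness [BFY], breakdown points [MG], and limit laws under the uncontaminated model [LBMTR, KLM]. An error $O(\varepsilon)$ at each of $p$ lags gives only $O(\varepsilon\sqrt p)$ in $\ell^2$. Affine equivariant regression on $p$ lagged values has breakdown point at most $1/(2p+2)$ [RR, §2.7].

Finite-sample bounds for autoregressions are known when the outliers are independent of the series [BJKK]. For first-order vector autoregressions with non-adaptive outlier positions, Ruwanpathirana and Tyagi [RT] obtain a contamination term of order $\sqrt\varepsilon$, times dimensional and logarithmic factors. They leave linear dependence on $\varepsilon$ open in their model.

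For independent vectors with contaminated rows, rates of the form "clean rate plus $\varepsilon$" are known [CGR]. These do not transfer by blocking, since the outliers can touch every block of length $1/\varepsilon$. For contaminated cells [AVYZ], Loh and Tan [LT] bound the error in each covariance entry by $O(\varepsilon+\sqrt{\log p/N})$.

To our knowledge, no minimax rate under adversarial contamination was known for the problems below.

### Results

**Theorem 1.** For $s>0$, $0\le\varepsilon\le1$ and $1\le p\le n$,
$$\mathcal R(\mathcal H_s)\asymp n^{-s/(2s+1)}+\varepsilon,\qquad \mathcal R(\mathcal A_p)\asymp\sqrt{p/n}+\varepsilon .$$
The estimators use neither $\varepsilon$ nor $d$. They take values in the class, so the estimated autocovariance is positive definite.

Thus the price of outliers does not depend on the order of the model, and it carries no logarithmic factor. Behind this is a statement about Ornstein's distance $\bar d(f,g)$, the infimum of $\mathbb P(X_0\ne X_0')$ over jointly stationary couplings of the two Gaussian processes.

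**Theorem 2.** For all $f,g\in\mathcal G$,
$$c\,\|\log f-\log g\|_2\le\bar d(f,g)\le C\,\|\sqrt f-\sqrt g\|_2 .$$
In particular, $\bar d(f,g)\asymp\|f-g\|_2$ in short memory.

The lower bound is the new part. In short memory it reverses Marton-type inequalities [Mar], which bound $\bar d$ above by the square root of the relative entropy rate. The formula for quadratic cost in [GNS] gives only $D^2\le C\bar d\log(e/\bar d)$.

**Theorem 3.** Fix $s\ge0$, with $\mathcal H_0=\mathcal G$. For all small $\varepsilon$ there are short-memory $f,g\in\mathcal H_s$ with
$$D(f,g)\ge c\,\varepsilon^{1-1/(2s+2)},$$
and $\varepsilon$-contaminations of each, with the following property. For every $h$, the empirical law of $(Y_t,Y_{t+h})$ has the same limit in probability in both cases.

So an estimator whose limit depends only on bivariate marginals has worst-case asymptotic bias at least $c\varepsilon^{1-1/(2s+2)}$. This includes the Ma–Genton autocovariance sequence. Without smoothness its bias is at least $c\sqrt\varepsilon$.

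**Theorem 4.** Fix $\beta\in(0,2]$ and $0\le d_0<d_*$. Consider the $f\in\mathcal G$ with $d\ge d_0$ and $|v(\lambda)-v(0)|\le L|\lambda|^\beta$, and the loss $|\hat d-d|$. Put $\nu=2\beta/(2\beta+1-2d_0)$ and $\tilde\varepsilon=\varepsilon\sqrt{\log(e/\varepsilon)}$. Then
$$c\,(n^{-\beta/(2\beta+1)}+\varepsilon^\nu)\le\mathcal R\le C\,(n^{-\beta/(2\beta+1)}+\tilde\varepsilon^{\,\nu}).$$
The upper bound is attained in linear time.

The first term is the clean rate of [GRS]. The second shows that stronger memory is harder to falsify.

**Theorem 5.** Take $N\ge p$ independent rows from $N(0,\Sigma)$, where $e^{-L}I_p\preceq\Sigma\preceq e^LI_p$. Let an adversary replace at most $\varepsilon N$ cells in each column. For the loss $p^{-1/2}\|\hat\Sigma-\Sigma\|_F$, we have $\mathcal R\asymp\sqrt{p/N}+\varepsilon$.

Entrywise bounds give $\varepsilon\sqrt p$ in place of $\varepsilon$.

We do not know how to compute the estimators of Theorems 1 and 5 in polynomial time. In short memory and with more data, one can come close to linear dependence on $\varepsilon$.

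**Proposition 6.** Fix an even $k\ge2$. If $f\le e^L$, $p\ge1$ and $(p+1)^k\le n$, a polynomial-time estimator satisfies, with probability at least $1-\alpha$,
$$\Big(\sum_{h=0}^p|\hat\gamma(h)-\gamma_f(h)|^2\Big)^{1/2}\le C\Big(\sqrt{p/n}+\varepsilon^{1-1/k}\sqrt{\log(e/\varepsilon)}\Big).$$

**Method.** Direct arguments with quadratic statistics lose a logarithm, because the adversary can act where the gradient is largest. Instead, we replace a coupling that changes few coordinates by one that is optimal for a bounded $\ell^1$-type cost. Optimality forces its displacement to be small in $\ell^2$ as well, so it cannot concentrate on those rare sites. Duality then turns the absence of good couplings into robust tests.

## 2. Three coupling lemmas

For positive definite $W$, write $\|u\|_W^2=u^\top W^{-1}u$. The first lemma adapts McCann's displacement convexity argument [Mc]; see also [AGS, §§6.2, 9.3]. Its point is that the cost need not be related to $W$.

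**Lemma 2.1.** Let $k(x,y)=\sum_{i=1}^nk_i(x_i,y_i)$. Suppose each $k_i$ is smooth, is bounded together with its first two derivatives, and satisfies $\partial_x\partial_yk_i<0$. Let $Q_0,Q_1$ have finite relative entropy with respect to $\Gamma=N(0,W)$. Then a coupling $(V,V')$ of $Q_0,Q_1$ minimizing $\mathbb Ek(V,V')$ exists and satisfies
$$\mathbb E\|V-V'\|_W^2\le4\,\mathrm{KL}(Q_0|\Gamma)+4\,\mathrm{KL}(Q_1|\Gamma).$$

*Proof.* Kantorovich duality [V, Theorem 5.10] gives an optimal coupling and continuous functions $\phi,\chi$ such that
$$\phi(x)=\inf_y\{k(x,y)-\chi(y)\},$$
with the infimum attained at $y=V'$ when $x=V$, almost surely. The function $\phi$ is semiconcave. By Alexandrov's theorem [V, Chapter 14], there is a Borel set $\Omega$ with $Q_0(\Omega)=1$ at each point of which the infimum is attained, $\phi$ has a second-order expansion, and $\nabla\phi$ is differentiable along $\Omega$.

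If $x\in\Omega$ and $y$ attains the infimum, then $k(\cdot,y)-\phi$ is minimal at $x$. Hence
$$\nabla_xk(x,y)=\nabla\phi(x),\qquad S:=\nabla_{xx}^2k(x,y)-\nabla^2\phi(x)\succeq0 .$$
The map $(x,y)\mapsto(x,\nabla_xk(x,y))$ is a diffeomorphism onto an open set. So $y=\Theta(x)$ is unique, and $\Theta$ is differentiable along $\Omega$. Its derivative is $\Theta'=E^{-1}S$, where $E=-\nabla^2_{xy}k$ is positive and diagonal. Thus $\Theta'$ has nonnegative eigenvalues, and the midpoint map $M(x)=(x+\Theta(x))/2$ satisfies $\det M'\ge\sqrt{\det\Theta'}$.

The map $M$ is injective on $\Omega$. Otherwise there would be $x\ne x'$ with images $y,y'$ under $\Theta$ such that $y-y'=-(x-x')$. Integrating $\partial_x\partial_yk_i<0$ would give
$$k(x,y)+k(x',y')>k(x,y')+k(x',y).$$
But the left side equals $\phi(x)+\phi(x')+\chi(y)+\chi(y')$, which is at most the right side.

Both maps are Lipschitz on each of countably many sets covering $\Omega$, so the area formula applies [F, 3.1.8 and 3.2.5]. Let $p_0,p_1,\varphi$ be the densities of $Q_0,Q_1,\Gamma$. For Borel $A\subset\Omega$,
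$$Q_0(A)\le Q_1(\Theta(A))\le\int_Ap_1(\Theta)\det\Theta'\,dx.$$
So $p_0\le p_1(\Theta)\det\Theta'$ almost everywhere on $\Omega$. By injectivity of $M$,
$$1\ge\int_\Omega\varphi(M)\det M'\,dx\ge\mathbb E\frac{\varphi((V+V')/2)}{\sqrt{p_0(V)p_1(V')}}
=\mathbb E\Big[e^{\|V-V'\|_W^2/8}\sqrt{\tfrac{\varphi}{p_0}(V)\tfrac{\varphi}{p_1}(V')}\Big].$$
Take logarithms and apply Jensen's inequality. ∎

For $K>0$ put $\psi(x)=K\arctan(x/K)$, applied coordinatewise to vectors. Then
$$|\psi(x)-\psi(y)|\le\pi K\,1_{x\ne y},\qquad |x-y|\le2|\psi(x)-\psi(y)|\quad\text{if }|x|,|y|\le K.\tag{1}$$

Given positive definite $\Sigma,\Sigma'$, let $W=(\Sigma+\Sigma')/2$, and let $\theta_j\in(0,2)$ be the eigenvalues of $W^{-1}\Sigma$. Put
$$\Lambda=-\tfrac12\sum_j\log\big(\theta_j(2-\theta_j)\big).$$
A Gaussian integral shows that $\Lambda=\log\int (dP/d\Gamma)^2\,d\Gamma$ for both $P=N(0,\Sigma)$ and $P=N(0,\Sigma')$.

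**Lemma 2.2.** Let $(X,X')$ couple $N(0,\Sigma)$ and $N(0,\Sigma')$. Let $r_i\ge0$ and $H>0$. Let $\mathcal E$ be an event of probability $e^{-t}$ on which $\sum_ir_i1_{X_i\ne X_i'}\le H$.

Then one probability space carries vectors $V,V'$ with the laws of $X,X'$ conditioned on $\mathcal E$, and vectors $\tilde V,\tilde V'$ with their unconditioned laws, such that

(a) $\mathbb E\sum_ir_i|\psi(V_i)-\psi(V_i')|\le4KH$;

(b) $\mathbb E\|V-V'\|_W^2\le16t+8\Lambda$;

(c) $\mathbb E\|V-\tilde V\|_W^2\le4t$ and $\mathbb E\|V'-\tilde V'\|_W^2\le4t$.

*Proof.* The conditioned laws $Q_0,Q_1$ are at most $e^t$ times the unconditioned ones. Therefore
$$\mathrm{KL}(Q_j|\Gamma)\le\log\int(dQ_j/d\Gamma)^2d\Gamma\le2t+\Lambda.$$
Apply Lemma 2.1 with $k_i(x,y)=(r_i+\sigma)\sqrt{(\psi(x)-\psi(y))^2+\sigma^2}$. By (1), the given coupling conditioned on $\mathcal E$ has cost at most $4KH$ when $\sigma>0$ is small. This proves (a) and (b).

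Talagrand's inequality [T] says that any law $Q$ can be coupled to $N(0,\Sigma)$ with mean squared $\|\cdot\|_\Sigma$-distance at most $2\,\mathrm{KL}(Q|N(0,\Sigma))$. Here that entropy is at most $t$, and $W^{-1}\preceq2\Sigma^{-1}$. The same holds for $\Sigma'$. Gluing the couplings gives (c). ∎

**Lemma 2.3.** Let $(Z,Z')$ be any coupling of two centered Gaussian laws with covariances at most $AI$. Let $\Delta$ be the difference of the covariances, and let $r_i$ be the Euclidean norm of its $i$th row. Then
$$\|\Delta\|_F^3\le7A\,\Big(\mathbb E\sum_ir_i|Z_i-Z_i'|\Big)\big(\mathbb E\|Z-Z'\|_2^2\big)^{1/2}.$$

*Proof.* Put $U=Z-Z'$ and $G=\Delta Z+\Delta Z'$. Each $G_i$ is a sum of two centered Gaussian variables of variance at most $Ar_i^2$, so $\mathbb EG_i^4\le48A^2r_i^4$. By Hölder's inequality, omitting zero rows,
$$\|\Delta\|_F^2=\mathbb E[Z^\top\Delta Z-Z'^\top\Delta Z']=\mathbb E\langle U,G\rangle
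\le\Big(\mathbb E\sum r_i|U_i|\Big)^{1/2}\big(\mathbb E\|U\|_2^2\big)^{1/4}\Big(\sum\frac{\mathbb EG_i^4}{r_i^2}\Big)^{1/4}.$$
The last sum is at most $48A^2\|\Delta\|_F^2$. Square and rearrange. ∎

## 3. Estimates that allow long memory

In this section $n\ge4$ is a power of two. For $f=\omega^{-2d_f}e^{v_f}\in\mathcal G$, put
$$\tau_n(f)=n^{-1/2}+\sup_{|u|\le1/n}\|v_f(\cdot+u)-v_f\|_2 .$$
Fix $f,g\in\mathcal G$, and write
$$D=D(f,g),\quad \ell=\log(f/g),\quad w=(f+g)/2,\quad d=\max(d_f,d_g),\quad a=2|d_f-d_g|.$$
Then $w\asymp\omega^{-2d}$, and $\ell$ differs from $\pm a\log\omega$ by at most $2L$. Take $\Sigma=T_n(f)$ and $\Sigma'=T_n(g)$, so that $W=T_n(w)$.

**Lemma 3.1.** We have $\Lambda\le Cn\int\ell^2\,\big(1+(n\omega)^{-2d}\big)\le C(nD^2+1)$.

*Proof.* Identify the eigenvectors of $W^{-1}\Sigma$ with trigonometric polynomials $e_j$, orthonormal in $L^2(w)$. Then $\theta_j=\int(f/w)|e_j|^2w$. The function $-\log(\theta(2-\theta))$ is convex, and at $\theta=f/w$ it equals $2\log\cosh(\ell/2)\le\ell^2/4$. By Jensen's inequality,
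$$\Lambda\le\tfrac18\int\ell^2\,w\sum_j|e_j|^2 .$$
Let $\mathcal D(\lambda)=\sum_{t=1}^ne^{it\lambda}$, so that $e_j=e_j*\mathcal D$. Bessel's inequality in $L^2(w)$ gives
$$\sum_j|e_j|^2\le|\mathcal D|^2*w^{-1}\le C(n\omega^{2d}+n^{1-2d}).$$
The last step uses the subadditivity of $\omega^{2d}$ and the bound $|\mathcal D|\le\min(n,2/\omega)$. This proves the first inequality.

The set $\{\omega\ge1/n\}$ contributes at most $CnD^2$. On its complement, which has measure of order $1/n$,
$$a\log n-2L\le|\ell|\le a\log n+\log\frac1{n\omega}+2L .$$
The upper bound shows that this set contributes at most $C(1+a^2\log^2n)$. The lower bound gives $a^2\log^2n\le C(1+nD^2)$. ∎

**Lemma 3.2.** There is a constant $C_0\ge1$ such that, if $D\ge C_0\max(\tau_n(f),\tau_n(g))$, some matrix $B$ satisfies:

(a) $\|Bu\|_1\le2\|u\|_1$ and $BWB^\top\preceq CI$; in particular, $\|Bu\|_2\le C\|u\|_W$.

(b) The matrix $\Delta=B(\Sigma-\Sigma')B^\top$ has row norms at most $CD$, and $\|\Delta\|_F^2\ge cnD^2$.

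*Proof.* Write $(1-z)^d=1-\sum_{j\ge1}\pi_jz^j$ and $q_j=1-\sum_{i\le j}\pi_i$. Then $q_j=\prod_{i\le j}(1-d/i)\le(j+1)^{-d}$, and $\pi_j=dq_{j-1}/j$ is nonnegative and nonincreasing. With $m=n/2$, set
$$b(z)=1-\sum_{j=1}^m(\pi_j+q_m/m)z^j .$$
Its coefficients have $\ell^1$ norm $2$, and $b(1)=0$. For $z=e^{i\lambda}$, summation by parts and the bound $|1-z^j|\le j\omega$ give, respectively,
$$|b(z)-(1-z)^d|\le3m^{-1-d}/\omega,\qquad|b(z)|\le2\omega m^{1-d}.$$
Use the first when $m\omega\ge1$ and the second otherwise. This yields
$$\big||b|^2\omega^{-2d}-1\big|\le C\min\big(1,(n\omega)^{-1}\big).\tag{2}$$
Let $(Bx)_t=\sum_{j=0}^mb_jx_{m+t-j}$ for $1\le t\le m$. Then $BWB^\top=T_m(|b|^2w)$, which proves (a).

For (b), put $F=\omega^{2d}(f-g)$. Then $|F|\asymp|f-g|/w\asymp\min(|\ell|,1)$. We claim that $\|F\|_2\asymp D$. This is clear if $a=0$. Otherwise let $\omega_0=e^{-(2L+1)/a}$. On $\{\omega\ge\omega_0\}$ we have $|\ell|\le4L+1$. On $\{\omega<\omega_0\}$ we have $1\le|\ell|\le4L+1+\log(\omega_0/\omega)$, so $\ell^2$ has bounded average there. The claim follows.

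The powers $\omega^{2(d-d_f)}$ and $\omega^{2(d-d_g)}$ have uniformly bounded supremum and total variation. Hence, with $\tau=\max(\tau_n(f),\tau_n(g))$,
$$\|F(\cdot+u)-F\|_2\le C\tau\qquad(|u|\le1/n).$$
Average the square over these $u$ and use Parseval's identity. This gives $\sum_{|h|>n/4}|\hat F(h)|^2\le C\tau^2$.

Now $\Delta=T_m(F_b)$, where $F_b=|b|^2(f-g)$, and $\|F_b-F\|_2\le Cn^{-1/2}$ by (2). The row norms are at most $\|F_b\|_2\le CD$. For large $C_0$,
$$\|\Delta\|_F^2\ge\frac n4\sum_{|h|\le n/4}|\hat F_b(h)|^2\ge cnD^2.\qquad∎$$

The bounded function $\psi$ loses information where the path is large. We recover it from nearby sites. Call a dyadic interval $J\subset\{1,\dots,n\}$ *heavy* for $x$ if $|x_t|>K$ at more than $|J|/8$ of its sites. For $0<\eta<1$, define the closed set
$$\mathcal T=\Big\{x:\sum_{J\text{ heavy for }x}|J|^3\le\eta^2n\Big\}.$$
Write $(\partial u)_t=u_{t+1}-u_t$.

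**Lemma 3.3.** (a) If $x,y\in\mathcal T$, then
$$\|x-y\|_1\le4\|\psi(x)-\psi(y)\|_1+\eta\sqrt{2n}\,\|\partial(x-y)\|_2 .$$

(b) For each $\eta$ there is a $K$ such that $P_f(\mathcal T)\ge1-\alpha/3$ for all $n$ and all $f\in\mathcal G$.

*Proof.* (a) Put $u=x-y$. Call $t$ *bad* if $\max(|x_t|,|y_t|)>K$, and *good* otherwise. Consider the maximal dyadic intervals in which more than a quarter of the sites are bad. They are disjoint and cover the bad sites. Each is heavy for $x$ or $y$, so $\sum|J|^3\le2\eta^2n$, and none is the whole interval.

By maximality, at most half of each such $J$ is bad. Match its bad sites to distinct good sites of $J$. This gives
$$\sum_{t\in J\text{ bad}}|u_t|\le\sum_{t\in J\text{ good}}|u_t|+|J|^{3/2}\Big(\sum_{t,t+1\in J}(\partial u)_t^2\Big)^{1/2}.$$
Sum over $J$, apply Cauchy–Schwarz, and use (1) at the good sites.

(b) A unit vector in $\mathbb R^j$ corresponds to a trigonometric polynomial $e$ with $|e|^2\le j$. Splitting $\int|e|^2f$ at $\omega=1/j$ shows that $\|T_j(f)\|\le Cj^{2d_*}$.

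If $|J|=j$, then $\mathbb E\|X_J\|_2\le C\sqrt j$, while heaviness implies $\|X_J\|_2>K\sqrt{j/8}$. For large $K$, Gaussian concentration bounds the probability of this event by $\exp(-cK^2j^{1-2d_*})$. Therefore
$$\frac1n\,\mathbb E\sum_{J\text{ heavy}}|J|^3\le\sum_{j\ge1}j^2\exp(-cK^2j^{1-2d_*}).$$
This tends to zero as $K\to\infty$. Apply Markov's inequality. ∎

## 4. The reverse transportation inequality

**Proposition 4.1.** There are constants $\eta,K,c$ with the following property for every power of two $n\ge4$. All $f\in\mathcal G$ satisfy $P_f(\mathcal T)\ge1-\alpha/3$. Moreover, if $f,g\in\mathcal G$ and $D=D(f,g)\ge C_0\max(\tau_n(f),\tau_n(g))$, then every coupling of $P_f$ and $P_g$ satisfies
$$\mathbb P\big(X,X'\in\mathcal T,\ \rho(X,X')\le cD\big)\le e^{-cnD^2}.\tag{3}$$

*Proof.* Until the last step, constants do not depend on $\eta$ or $K$. Suppose the event $\{X,X'\in\mathcal T,\ \rho(X,X')\le\eta D/K\}$ has probability $e^{-t}$ with $t\le\eta^2nD^2$.

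Apply Lemma 2.2 with $r_i=1$ and $H=\eta nD/K$. Since $nD^2\ge1$, Lemma 3.1 gives
$$\mathbb E\|\psi(V)-\psi(V')\|_1\le4\eta nD,\qquad\mathbb E\|V-V'\|_W^2\le CnD^2 .$$
The function $\omega^2w$ is bounded, so $\|\partial u\|_2\le C\|u\|_W$. Also $V,V'\in\mathcal T$ almost surely. Lemma 3.3(a) therefore gives $\mathbb E\|V-V'\|_1\le C\eta nD$.

Put $Z=B\tilde V$ and $Z'=B\tilde V'$. By Lemmas 2.2(c) and 3.2(a),
$$\mathbb E\|Z-Z'\|_1\le2\,\mathbb E\|V-V'\|_1+C\sqrt{nt}\le C\eta nD,\qquad\mathbb E\|Z-Z'\|_2^2\le CnD^2 .$$
Each of $Z,Z'$ is centered Gaussian with bounded covariance. Lemmas 2.3 and 3.2(b) give
$$n^{3/2}D^3\le C\cdot D\cdot\eta nD\cdot\sqrt n\,D .$$
This is false for a small enough constant $\eta$. Fix such an $\eta$, choose $K$ by Lemma 3.3(b), and take $c=\min(\eta^2,\eta/K)$. ∎

**Lemma 4.2.** For $f,g\in\mathcal G$ there is a stationary coupling with $\mathbb P(X_0\ne X_0')\le C\|\sqrt f-\sqrt g\|_2$.

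*Proof.* Put $\sigma^2=e^{-L}/4$, so that $f,g\ge2\sigma^2$. Filter one Gaussian white noise by $\sqrt{f-\sigma^2}$ and by $\sqrt{g-\sigma^2}$. The resulting processes $\xi,\xi'$ satisfy $\mathbb E(\xi_0-\xi_0')^2\le2\|\sqrt f-\sqrt g\|_2^2$.

Given them, couple $N(\xi_t,\sigma^2)$ and $N(\xi_t',\sigma^2)$ maximally, independently over $t$. The resulting processes are Gaussian with spectra $f$ and $g$. They disagree at $t$ with conditional probability at most $|\xi_t-\xi_t'|/\sigma$. ∎

*Proof of Theorem 2.* The upper bound is Lemma 4.2. For the lower bound, let $D>0$ and take any stationary coupling. Translation is continuous in $L^2$, so $\tau_n(f),\tau_n(g)\to0$. For large powers of two $n$, Proposition 4.1 gives $\mathbb P(\rho(X,X')>cD)\ge1/2$. Hence $\mathbb P(X_0\ne X_0')=\mathbb E\rho(X,X')\ge cD/2$. ∎

## 5. Proof of Theorem 1

We use Strassen's theorem [S, K] in the following form. If $\mathcal C\subset\mathbb R^n\times\mathbb R^n$ is closed, the largest probability of $\mathcal C$ under a coupling of $P,Q$ equals
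$$\inf\{P(A)+Q(A'):\ A,A'\text{ Borel},\ \mathcal C\subset(A\times\mathbb R^n)\cup(\mathbb R^n\times A')\}.$$
The resulting tests are combined by the method of Le Cam and Birgé [B].

**Lemma 5.1.** Let $\rho$ be a lower semicontinuous metric on $\mathbb R^n$, and let $\mathcal T$ be closed. Let $(\mathcal N,D)$ be a finite metric space indexing laws $P_f$. Suppose that $n\delta^2\ge1$, that (3) holds for all couplings whenever $D(f,g)\ge C_0\delta$, and that
$$\#\{g\in\mathcal N:D(f,g)\le r\}\le e^{n\delta r}\qquad(f\in\mathcal N,\ r\ge\delta).\tag{4}$$
Then there are a Borel map $\hat f:\mathbb R^n\to\mathcal N$ and Borel sets $G_f$ with $P_f(\mathcal T\setminus G_f)\le\alpha/3$ such that
$$D(\hat f(y),f)\le C(\delta+\rho(x,y))\qquad\text{for all }x\in G_f,\ y\in\mathbb R^n .$$

*Proof.* Let $r_0=C_1\delta$, with $C_1\ge\max(C_0,1)$ large. Call $f,g$ *far* if $D(f,g)\ge r_0$. For each far pair, Strassen's theorem and inner regularity give compact sets $S_{fg},S_{gf}\subset\mathcal T$ such that
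$$\rho>cD(f,g)\ \text{ on }S_{fg}\times S_{gf},\qquad P_f(\mathcal T\setminus S_{fg})+P_g(\mathcal T\setminus S_{gf})\le2e^{-cnD(f,g)^2}.$$
Let $G_f$ be the intersection of the sets $S_{fg}$ over all $g$ far from $f$. By (4), for large $C_1$,
$$P_f(\mathcal T\setminus G_f)\le2\sum_{j\ge0}\exp\big(2^{j+1}n\delta r_0-c4^jnr_0^2\big)\le\alpha/3 .$$

Given $y$, say that $g$ *beats* $f$ if they are far and $\rho(y,S_{gf})\le\rho(y,S_{fg})$. These distances are lower semicontinuous in $y$. Let $\operatorname{rad}(f)$ be the largest $D(f,g)$ over those $g$ that beat $f$, or $0$ if there are none. Let $\hat f$ minimize $\operatorname{rad}$, with ties broken in a fixed order.

If $x\in G_f$ and $g$ beats $f$, the triangle inequality gives $cD(f,g)\le2\rho(x,y)$. So $\operatorname{rad}(f)\le2\rho(x,y)/c$. If $\hat f$ and $f$ are far, one of them beats the other, and hence
$$D(\hat f,f)\le\max(\operatorname{rad}(\hat f),\operatorname{rad}(f))=\operatorname{rad}(f).$$
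Otherwise $D(\hat f,f)<r_0$. ∎

**Upper bounds.** Bounded $n$ is trivial, since $\mathcal G$ has bounded diameter. Discarding at most half the data, assume that $n\ge4$ is a power of two. This at most doubles $\varepsilon$.

Let $\mathcal N\subset\mathcal G$ be finite, satisfy (4), and have $\tau_n\le\delta$ throughout. Proposition 4.1 and Lemma 5.1 then define an estimator $\hat f$. Let $f_0\in\mathcal G$ be the true spectrum and let $f\in\mathcal N$. By Lemma 4.2, we can adjoin $X'\sim P_f$ to $(X,Y)$ so that $\mathbb E\rho(X,X')\le C\|\sqrt f-\sqrt{f_0}\|_2$. Also $D(f,f_0)\le C\|\sqrt f-\sqrt{f_0}\|_2$, since both spectra are bounded below.

Apply Lemma 5.1 with $x=X'$, together with Markov's inequality. With probability at least $1-\alpha$,
$$D(\hat f(Y),f_0)\le C\Big(\delta+\varepsilon+\min_{f\in\mathcal N}\|\sqrt f-\sqrt{f_0}\|_2\Big).\tag{5}$$

For $\mathcal H_s$, take a $\delta$-grid for $d$ and a uniform $\delta$-net of the admissible functions $v$. The entropy bound for Hölder balls [KT] gives $\log\#\mathcal N\le C(1+\delta^{-1/s})$. Also $\tau_n\le Cn^{-\min(s,1/2)}$. Both requirements hold for $\delta=C_2n^{-s/(2s+1)}$ with $C_2$ large. Some net point satisfies
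$$|\sqrt f-\sqrt{f_0}|\le C\delta\,\omega^{-d_*}(1+|\log\omega|),$$
and the right side has $L^2$ norm $O(\delta)$. So (5) gives the claimed rate.

For $\mathcal A_p$, the functions $1/f$ are exactly the cosine polynomials of degree at most $p$ with values in $[e^{-L},e^L]$, and $D(f,g)\asymp\|1/f-1/g\|_2$. Let $\mathcal N$ be a maximal $\delta$-separated set. By comparison of volumes, a ball of radius $r\ge\delta$ contains at most $(Cr/\delta)^{p+1}$ of its points. Bernstein's inequality for trigonometric polynomials gives $\tau_n\le n^{-1/2}+Cp/n$. So (5) applies with $\delta=C_2\sqrt{p/n}$, and its last term is $O(\delta)$.

**Lower bounds.** We use the following *two-point argument*. Suppose a coupling of $P_f,P_g$ has $\mathbb P(\rho(X,X')>\varepsilon)\le1/4$. Under $f$, let the adversary output $X'$ whenever this is allowed, and $X$ otherwise. Under $g$, let it do nothing. The observed laws are within $1/4$ in total variation. So the minimax error is at least half the distance between the two parameters.

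By Lemma 4.2 and Markov's inequality, this applies whenever $\|\sqrt f-\sqrt g\|_2\le c\varepsilon$. Taking $f=1$ and $g=e^{c'\varepsilon}$ gives $\mathcal R\ge c\varepsilon$ for both classes.

The clean lower bounds are standard; here is one construction for both. Let $\Phi$ be the Fejér kernel of degree $p$, normalized by $\Phi(0)=1$. For even sign sequences $\sigma$ on $\mathbb Z/(p+1)$, put
$$q_\sigma=\sum_j\sigma_j\,\Phi\Big(\cdot-\frac{2\pi j}{p+1}\Big),\qquad f_\sigma=(1+\delta q_\sigma)^{-1},\qquad\delta=c_1\sqrt{p/n}.$$
Then $|q_\sigma|\le1$, and $q_\sigma$ takes the value $\sigma_j$ at the $j$th node. Each residue class modulo $p+1$ contains at most two frequencies in $[-p,p]$. Hence
$$\|q_\sigma-q_{\sigma'}\|_2^2\ge\frac1{2(p+1)}\sum_j(\sigma_j-\sigma_j')^2.$$

The Varshamov–Gilbert bound gives at least $\max(2,e^{cp})$ such spectra at mutual distance at least $c\delta$. Their laws have mutual relative entropies at most $Cn\delta^2=Cc_1^2p$. For small $c_1$, Fano's lemma gives $\mathcal R(\mathcal A_p)\ge c\delta$; for bounded $p$, use two points and Pinsker's inequality [Ts, Chapter 2].

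Finally, $\|q_\sigma\|_{C^s}\le Cp^s$. So the same spectra lie in $\mathcal H_s$ when $p=\lceil n^{1/(2s+1)}\rceil$ and $c_1$ is small. This gives $\mathcal R(\mathcal H_s)\ge cn^{-s/(2s+1)}$. ∎

## 6. Proof of Theorem 3

Put $a=\varepsilon/2$, $q=c_1\varepsilon^{-1/(s+1)}$ and $r=e^{-1/q}$. Take
$$f=1,\qquad g=1+2a\sum_{h\ge1}r^h\cos h\lambda.$$
For small $\varepsilon$ we have $q\ge1$ and $\|g-1\|_{C^s}\le Caq^{s+1}$. So $g\in\mathcal H_s$ if $c_1$ is small. Also $D(f,g)\asymp a\sqrt q\asymp\varepsilon^{1-1/(2s+2)}$.

Let $\varphi$ be the standard normal density and $H_j$ the orthonormal Hermite polynomials. By Mehler's formula, at lag $h\ge1$ the bivariate density under $g$ minus that under $f$ is
$$\sum_{j\ge1}a^jr^{jh}(H_j\varphi)^{\otimes2}.\tag{6}$$
Write $H_j\varphi=b_j(\mu_j^+-\mu_j^-)/2$, where $\mu_j^\pm$ are probability densities and $b_j=\int_{\mathbb R}|H_j|\varphi\,dx\le1$.

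Define a process $J_j$ as follows. Run a stationary symmetric Markov chain of signs with autocorrelation $r^{j|h|}$. Then draw each value independently from $\mu_j^+$ or $\mu_j^-$, according to its sign. Define $J_j'$ in the same way with independent signs. The two processes have the same one-dimensional law. At lag $h\ge1$, the bivariate density of $J_j$ minus that of $J_j'$ is $r^{jh}b_j^{-2}(H_j\varphi)^{\otimes2}$.

Put $w_j=a^jb_j^2$, so that $w=\sum_jw_j\le\varepsilon$. Replace disjoint stretches of lengths $\lfloor nw_j/(1+w)\rfloor$ by independent samples of $J_j$ under $f$, and of $J_j'$ under $g$. By the ergodic theorem, the empirical bivariate laws converge to mixtures with weights proportional to $1,w_1,w_2,\dots$. By (6), the two mixtures coincide. ∎

The common limit at each lag $h\geq 1$ has a positive density, so the quantiles defining the Ma–Genton estimator converge. Note that these outliers are independent of the clean series.

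## 7. Proof of Theorem 4

**Upper bound.** Let $\tilde Y$ be $Y$ clipped to $[-b,b]$, where $b=C\sqrt{\log(e/\varepsilon)}$; do not clip if $\varepsilon=0$. Then
$$|\tilde Y_t-X_t|\le2b\,1_{Y_t\ne X_t}+(|X_t|-b)_+,\tag{7}$$
and so $\mathbb E\|\tilde Y-X\|_1\le Cn\tilde\varepsilon$.

For $m\le n/6$, apply the polynomial filter $(1-z^m)^3/(1-z)^2$ to a vector $x$. Let $S_m(x)$ be the mean absolute value of the available outputs, of which there are at least $n/2$. Moving sums compute $S_m$ in linear time.

For the clean series, each output is centered Gaussian with variance
$$\int\omega(m\lambda)^6\omega^{-4-2d}e^v=e^{v(0)}m^{3+2d}\big(I(d)+O(m^{-\beta})\big),\qquad I(d)=\frac1{2\pi}\int_{\mathbb R}\frac{\omega(u)^6}{|u|^{4+2d}}\,du\asymp1 .$$
This follows from $\omega^{-4-2d}e^v=|\lambda|^{-4-2d}e^{v(0)}(1+O(|\lambda|^\beta))$ and the substitution $u=m\lambda$.

The filtered spectral density is at most $Cm^{4+2d}$. So the Gaussian Poincaré inequality gives $\operatorname{Var}S_m(X)\le Cm^{4+2d}/n$. The filter has $\ell^1$ norm at most $2m^2$, so $\mathbb E|S_m(\tilde Y)-S_m(X)|\le Cm^2\tilde\varepsilon$. With $A=(2e^{v(0)}I(d)/\pi)^{1/2}$, it follows that
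$$\mathbb E\Big|\frac{S_m(\tilde Y)}{Am^{3/2+d}}-1\Big|\le C\big(m^{-\beta}+\sqrt{m/n}+\tilde\varepsilon\,m^{1/2-d_0}\big).$$

Take $m=\lfloor\min(n^{1/(2\beta+1)},\tilde\varepsilon^{-\nu/\beta})\rfloor$. We may assume $2m\le n/6$, since bounded $n$ is trivial. Let $\hat d$ be the projection onto $[d_0,d_*]$ of
$$\log_2\big(S_{2m}(\tilde Y)/S_m(\tilde Y)\big)-3/2,$$
with any value if this is undefined. Markov's inequality gives the stated bound.

**Lower bound.** For $0<u\le1$, put $\zeta=c_1u^\beta$ and
$$f=\omega^{-2d_0},\qquad g=f\max(1,u/\omega)^{2\zeta}.$$
Then $d_g=d_0+\zeta$ and $v_g=2\zeta\log\max(\omega,u)$. Since $\log_+x\le x^\beta/\beta$, both spectra belong to the class when $c_1$ is small.

Direct integration gives $\|\sqrt f-\sqrt g\|_2\le C\zeta u^{1/2-d_0}$. For $u=\varepsilon^{\nu/\beta}$ this is at most $Cc_1\varepsilon$, and the two-point argument gives $\mathcal R\ge c\varepsilon^\nu$.

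Now take $u=n^{-1/(2\beta+1)}$. The first inequality of Lemma 3.1, whose proof holds for every $n$, gives $\Lambda\le Cn\zeta^2u=Cc_1^2$. Both $P_f$ and $P_g$ have $\chi^2$-divergence $e^\Lambda-1$ from $\Gamma$. So they are within $1/4$ in total variation for small $c_1$. Hence $\mathcal R\ge cn^{-\beta/(2\beta+1)}$. ∎

## 8. Proof of Theorem 5

View the data as a vector of length $n=Np$ with covariance $I_N\otimes\Sigma$. Put $D=p^{-1/2}\|\Sigma-\Sigma'\|_F$. Redefine $\rho(x,y)$ as the root mean square, over columns, of the fraction of disagreeing cells. This is a lower semicontinuous metric, and $\rho(X,Y)\le\varepsilon$.

The row norms $r_j$ of $\Delta=I_N\otimes(\Sigma-\Sigma')$ satisfy
$$r_j\le C,\qquad \sum r_j^2=nD^2,\qquad \sum r_j1_{x_j\ne y_j}\le nD\rho(x,y).$$
All covariances are well conditioned. So $\|\cdot\|_W\asymp\|\cdot\|_2$ and $\Lambda\le C\sum(\theta_j-1)^2\le CnD^2$.

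We first prove (3) with $\mathcal T=\mathbb R^n$, for $D>0$. Suppose that $\{\rho\le\eta^2D\}$ has probability $e^{-t}$ with $t\le\eta^2nD^2$. Apply Lemma 2.2 with these weights $r_j$, with $K=1/\eta$, and with $H=\eta^2nD^2$. By (1),
$$|V_j-V_j'|\le2|\psi(V_j)-\psi(V_j')|+\eta|V_j-V_j'|\,(|V_j|+|V_j'|).$$
Part (c) of that lemma gives $\mathbb E\sum r_j^2(V_j^2+V_j'^2)\le CnD^2$. Parts (a) and (b), with Cauchy–Schwarz, then give $\mathbb E\sum r_j|V_j-V_j'|\le C\eta nD^2$. Using (b) and (c) again,
$$\mathbb E\sum r_j|\tilde V_j-\tilde V_j'|\le C\eta nD^2,\qquad\mathbb E\|\tilde V-\tilde V'\|_2^2\le CnD^2 .$$
For small $\eta$ this contradicts Lemma 2.3. So (3) holds.

Let $\delta=2\sqrt{p/N}$. A maximal $\delta$-separated set has at most $(3r/\delta)^{p^2}$ points in a ball of radius $r\ge\delta$, so (4) holds.

To pass from the true $\Sigma$ to a net point, use the coupling of Lemma 4.2 independently in each row, with the matrices $(\Sigma-\sigma^2I)^{1/2}$ in place of the filters. The square root is Lipschitz in Frobenius norm on matrices bounded below by $\sigma^2I$. Hence $\mathbb E\rho(X,X')^2\le C\delta^2+1/N\le C\delta^2$. Lemma 5.1 now gives the upper bound, as in (5).

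For the clean lower bound, at least half of all symmetric sign matrices have operator norm at most $C\sqrt p$. Choose greedily at least $\max(2,e^{cp^2})$ of them that differ pairwise in at least $cp^2$ entries. Fano's lemma, applied as in Section 5 to the matrices $I+c_1N^{-1/2}S$, gives $\mathcal R\ge c\sqrt{p/N}$.

It remains to treat $\varepsilon\ge\sqrt{p/N}$, in which case $\varepsilon N\ge p$. Couple the covariances $I$ and $e^{c_1\varepsilon}I$ maximally and independently in each cell. The probability that some column has more than $\varepsilon N$ disagreements is at most $p(Cc_1)^{\varepsilon N}\le1/4$. The two-point argument gives $\mathcal R\ge c\varepsilon$. ∎

## 9. Proof of Proposition 6

We use sum-of-squares moment certificates, as introduced for independent data in [HL, KSS]. Extend vectors by zero. Write $x_{(t)}=(x_t,\dots,x_{t+p})$ and $\gamma_x(h)=n^{-1}\sum_tx_tx_{t+h}$ for $0\le h\le p$. Define
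$$\Psi(x)=\max_{\mathcal L}\ \frac1n\sum_{t\in\mathbb Z}\mathcal L\big(\langle a,x_{(t)}\rangle^k\big).$$
Here $\mathcal L$ ranges over linear functionals on degree-$k$ forms in $a\in\mathbb R^{p+1}$ that are nonnegative on squares and satisfy $\mathcal L(\|a\|_2^k)=1$. This is a semidefinite program of size polynomial in $n$. The function $\Psi$ is convex, because $\langle a,x\rangle^{k-2}\langle a,u\rangle^2$ is a square.

By the Gaussian Poincaré inequality, each entry of $n^{-1}\sum_tX_{(t)}^{\otimes k}-\mathbb EX_{(1)}^{\otimes k}$ has $L^2$ norm $O(n^{-1/2}+p/n)$. Since $(p+1)^k\le n$, this tensor has expected Frobenius norm $O(1)$. Also
$$\mathbb E\langle a,X_{(1)}\rangle^k=(k-1)!!\,(a^\top T_{p+1}(f)a)^{k/2}.$$
The matrix $\mathcal L\big(a^{\otimes k/2}(a^{\otimes k/2})^\top\big)$ is positive semidefinite with trace one. These facts give $\mathbb E\Psi(X)\le C$. So $\Psi(X)\le C_3$ with probability at least $1-\alpha/3$.

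Put $q=k/(k-1)$, and clip $Y$ as in (7). Let $x$ minimize $\|x-\tilde Y\|_q$ subject to $\Psi(x)\le C_3$. The ellipsoid method solves this convex problem to inverse-polynomial accuracy, which suffices. If $X$ is feasible, then $\|x-X\|_q\le2\|\tilde Y-X\|_q$.

Evaluation at a unit vector $a$ is an admissible $\mathcal L$. So for unit $a$, Hölder's inequality gives
$$\langle a,\gamma_x-\gamma_X\rangle=\frac1n\sum_t(x_t-X_t)\sum_ha_h(x_{t+h}+X_{t-h})\le Cn^{-1/q}\|\tilde Y-X\|_q .$$
By (7), the right side has expectation at most $C\varepsilon^{1-1/k}\sqrt{\log(e/\varepsilon)}$. The same Poincaré estimate gives $\mathbb E\sum_{h\le p}|\gamma_X(h)-\gamma_f(h)|^2\le Cp/n$. Take $\hat\gamma=\gamma_x$ and apply Markov's inequality. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows*, 2nd ed., Birkhäuser, 2008.

[AVYZ] F. Alqallaf, S. Van Aelst, V. Yohai, R. Zamar, Propagation of outliers in multivariate data, *Ann. Statist.* 37 (2009).

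[B] L. Birgé, Model selection via testing, *Ann. Inst. H. Poincaré Probab. Statist.* 42 (2006).

[BFY] G. Boente, R. Fraiman, V. Yohai, Qualitative robustness for stochastic processes, *Ann. Statist.* 15 (1987).

[BJKK] K. Bhatia, P. Jain, P. Kamalaruban, P. Kar, Efficient and consistent robust time series analysis, arXiv:1607.00146.

[CGR] M. Chen, C. Gao, Z. Ren, Robust covariance and scatter matrix estimation under Huber's contamination model, *Ann. Statist.* 46 (2018).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[GNS] R. Gray, D. Neuhoff, P. Shields, A generalization of Ornstein's $\bar d$ distance with applications to information theory, *Ann. Probab.* 3 (1975).

[GRS] L. Giraitis, P. Robinson, A. Samarov, Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence, *J. Time Ser. Anal.* 18 (1997).

[HL] S. Hopkins, J. Li, Mixture models, robustness, and sum of squares proofs, *STOC* 2018.

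[K] H. Kellerer, Duality theorems for marginal problems, *Z. Wahrsch. Verw. Gebiete* 67 (1984).

[KLM] O. Kouamo, C. Lévy-Leduc, E. Moulines, Central limit theorem for the robust log-regression wavelet estimation of the memory parameter in the Gaussian semi-parametric context, arXiv:1011.4370.

[KSS] P. Kothari, J. Steinhardt, D. Steurer, Robust moment estimation and improved clustering via sum of squares, *STOC* 2018.

[KT] A. Kolmogorov, V. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, *Uspekhi Mat. Nauk* 14 (1959).

[LBMTR] C. Lévy-Leduc, H. Boistard, E. Moulines, M. Taqqu, V. Reisen, Robust estimation of the scale and of the autocovariance function of Gaussian short- and long-range dependent processes, *J. Time Ser. Anal.* 32 (2011).

[LT] P.-L. Loh, X. L. Tan, High-dimensional robust precision matrix estimation: cellwise corruption under $\epsilon$-contamination, arXiv:1509.07229.

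[Mar] K. Marton, Bounding $\bar d$-distance by informational divergence, *Ann. Probab.* 24 (1996).

[Mc] R. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).

[MG] Y. Ma, M. Genton, Highly robust estimation of the autocovariance function, *J. Time Ser. Anal.* 21 (2000).

[MY] R. D. Martin, V. Yohai, Influence functionals for time series, *Ann. Statist.* 14 (1986).

[RR] J. Raymaekers, P. Rousseeuw, Challenges of cellwise outliers, arXiv:2302.02156.

[RT] A. K. Ruwanpathirana, H. Tyagi, RobustLDS: learning linear dynamical systems under adversarial corruptions, arXiv:2610.11906.

[S] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).

[T] M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996).

[Ts] A. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.

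[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
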